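\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Generators of simple algebras over affine varieties]{Zero-cycles and sharp bounds for the number of generators of simple algebras over affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest number of generators required by an octonion algebra, by an Azumaya algebra of degree at least three with orthogonal or symplectic involution, and by a form of a simple Lie algebra, over a smooth complex affine variety of dimension $d$. The only cases left undecided are one value of $d$ for each of $\mathfrak{sp}_4$, $\mathfrak{g}_2$ and the orthogonal involutions of even degree. The upper bound of First, Reichstein and Williams turns out to be sharp in even dimensions, but in general not in odd dimensions. For octonion algebras the answer is $\lfloor d/2\rfloor+3$. The main tool is a nonlinear analogue of Murthy's splitting theorem. For a large class of cones of codimension $d$ in a vector bundle over a smooth affine $d$-fold, we prove that a single zero-cycle is the only obstruction to the existence of a section which avoids the cone.
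\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
A projective module of rank $n$ over a noetherian ring of dimension $d$ is generated by $n+d$ elements \cite{forster}. Over a smooth complex affine variety, Murthy \cite{murthy} proved that one generator can be saved precisely when a Segre class vanishes in the Chow group of zero-cycles. This paper is concerned with the corresponding questions for algebras.

Let $A$ be a finite dimensional complex algebra, possibly non-associative and possibly with further structure, such as an involution. A form of $A$ over an affine variety $X$ is a bundle of algebras which is \'etale locally isomorphic to $A\otimes\mathcal{O}_X$. Write $\gamma_A(d)$ for the least integer $r$ such that every form of $A$ over every smooth affine variety $X$ of dimension $d$ is generated, as an $\mathcal{O}(X)$-algebra, by $r$ elements.

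First and Reichstein \cite{fr} extended Forster's bound to algebras. First, Reichstein and Williams \cite{frw} then found a much better bound. If $Z_r\subset A^r$ is the variety of tuples which do not generate $A$, then
\begin{equation}\label{eq:frw}
d<\codim Z_r \quad\Longrightarrow\quad \gamma_A(d)\leq r .
\end{equation}
For the octonions this gives $\gamma_A(d)\leq\lfloor (d+1)/2\rfloor+3$. The dimension of $Z_r$ for matrix algebras with involution was found by Nam, Tan and Williams \cite{ntw} for involutions of the first kind and by Cantor and First \cite{cf} for unitary involutions.

It is natural to ask if \eqref{eq:frw} is optimal. Lower bounds which are linear in $d$ were proved in \cite{frw} by topological methods; see also \cite{gw}. They do not reach the upper bounds, and already for matrix algebras they grow only about half as quickly. As far as we know, the function $\gamma_A$ has not been determined for any of the algebras considered below.

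\subsection*{Main results}
We attach integers $c$ and $\delta$ to each of the following algebras. They are the least codimension of a proper subalgebra and the dimension of the variety of subalgebras of that codimension.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
A & c & \delta\\ \hline
\mathfrak{sl}_n,\ n\geq2 & n-1 & c\\
\mathfrak{so}_n,\ n\geq7 & n-2 & c\\
\mathfrak{sp}_{2n},\ n\geq2 & 2n-1 & c\\
\mathfrak{g}_2,\ \mathfrak{f}_4,\ \mathfrak{e}_6,\ \mathfrak{e}_7,\ \mathfrak{e}_8 & 5,\ 15,\ 16,\ 27,\ 57 & c\\
\text{octonions} & 2 & 5\\
\mathsf{Mat}_n\text{, orthogonal involution, } n=3\text{ or }n\geq5 & 2n-3 & n-2\\
\mathsf{Mat}_4\text{, orthogonal involution} & 4 & 1\\
\mathsf{Mat}_n\text{, symplectic involution, } n\geq8 & 2n-3 & n-1\\
\mathsf{Mat}_4,\ \mathsf{Mat}_6\text{, symplectic involution} & 4,\ 9 & 3,\ 6
\end{array}
\end{equation}
Call a pair $(A,d)$ \emph{special} if it is $(\mathfrak{sp}_4,3)$ or $(\mathfrak{g}_2,5)$, or if $A=\mathsf{Mat}_n$ with orthogonal involution, $n$ is even and $d=n-1$.

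\begin{thm}[Theorem \ref{thm:main}]\label{thm:mainIntro}
Let $A$ be an algebra from \eqref{eq:table} and let $d\geq0$. Put $\bar d=d$ if $A=\mathfrak{sl}_n$ with $n\geq3$, and $\bar d=2\lfloor d/2\rfloor$ otherwise. If $(A,d)$ is not special, then
\[
\gamma_A(d)=\Big\lfloor\frac{\bar d+\delta}{c}\Big\rfloor+1 .
\]
\end{thm}

In particular, $\gamma_A(d)=\lfloor d/2\rfloor+3$ for the octonions, for every $d$. For a special pair we prove only that $\gamma_A(d)$ is either the displayed number or one more. Since the bound \eqref{eq:frw} does not require smoothness, for even $d$ Theorem \ref{thm:mainIntro} also gives the optimal bound over all complex affine varieties of dimension $d$.

The bound \eqref{eq:frw} is the formula of Theorem \ref{thm:mainIntro} with $d$ in place of $\bar d$. There are therefore two things to prove. In even dimensions we must construct forms which need many generators. When $d=\codim Z_r$ is odd we must instead beat general position: a general $r$-tuple then fails to generate at finitely many points, and these points have to be cancelled against each other. Our second result does this in a setting which makes no reference to algebras.

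Let $\mathsf{G}$ be a linear algebraic group with semisimple identity component, let $V$ be a representation of $\mathsf{G}$ and let $Z\subset V$ be a closed stable cone. We call $Z$ admissible if, roughly speaking, its largest components are collapsings of homogeneous vector bundles in the sense of Kempf \cite{kempf} and the collapsing maps are embeddings in codimension one. The precise definition is given in Section \ref{sec:obstruction}.

\begin{thm}[Theorem \ref{thm:avoid}]\label{thm:avoidIntro}
Let $Z\subset V$ be admissible of codimension $d\geq3$. Let $\mathcal{Z}\subset\mathcal{V}$ be the bundles associated to a $\mathsf{G}$-torsor over a smooth affine variety $X$ of dimension $d$. Then $\mathcal{V}$ has a section which is disjoint from $\mathcal{Z}$ if and only if an explicit class $o\in\CH_0(\widetilde X)$ vanishes. Here $\widetilde X\to X$ is the finite \'etale cover which parameterizes the largest components of the fibres of $\mathcal{Z}$.
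\end{thm}

When $\mathsf{G}=\mathsf{SL}_n$ and $Z$ consists of the $n\times r$ matrices of rank less than $n$, this is a case of Murthy's theorem on generators of projective modules. Our proof is in the spirit of Whitney's trick. We use a theorem of Murthy to join the intersection points by a framed curve and then push the section off $\mathcal{Z}$ along this curve.

The class $o$ is a push-forward from a bundle of flag varieties. For general linear groups such push-forwards are the shuffle products of Kontsevich and Soibelman \cite{ks}, and for orthogonal and symplectic groups they are the signed shuffle products of Young \cite[\S3.2]{young}. The role of parity in Theorem \ref{thm:mainIntro} comes from their behaviour under a change of sign of all variables, a symmetry which appears for the classical groups in \cite[\S3.3]{young}.

\subsection*{Notation}
All varieties are defined over $\C$. The identity component of an algebraic group $\mathsf{G}$ is $\mathsf{G}^{\circ}$. Once a $\mathsf{G}$-torsor $\mathcal{P}$ has been fixed, the bundles associated to $\mathsf{G}$-varieties $V,Z,Y,\dots$ are written $\mathcal{V},\mathcal{Z},\mathcal{Y},\dots$.

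\section{Background material}

\subsection{Algebras and their forms}\label{sec:forms}
By an algebra we mean a finite dimensional vector space $A$ with a collection of multilinear operations. A unit or an involution, when present, is one of these operations, and so is respected by all subalgebras. The set $Z_r\subset A^r$ of non-generating tuples is a closed cone which is stable under $\mathsf{G}=\Aut(A)$.

A form $\mathcal{A}$ of $A$ over an affine variety $X$ is the bundle associated to a $\mathsf{G}$-torsor. By Nakayama's lemma, sections generate $\mathcal{A}$ if and only if they generate every fibre. Hence $\mathcal{A}$ has $r$ generators if and only if $\mathcal{A}^r$ has a section disjoint from $\mathcal{Z}_r$.

A vector bundle $\mathcal{V}$ on a smooth affine variety $X$ is spanned by a finite dimensional space of sections. A general member of this space meets any given subvariety of $\mathcal{V}$ in the expected dimension, and transversally if the subvariety is smooth. This proves \eqref{eq:frw} for smooth varieties. Note also that $\gamma_A(d)\leq\gamma_A(d+1)$, as can be seen by pulling back to $X\times\A^1$.

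\subsection{Zero-cycles on affine varieties}
We need the following results.

\begin{Thm}\label{thm:cycles}
Let $X$ be a smooth affine variety of pure dimension $d\geq2$.
\begin{enumerate}
\item \textup{(Roitman \cite{roitman}; see \cite{bms}, \cite{murthy})} The group $\CH_0(X)$ is torsion free.
\item \textup{(Murthy \cite{murthy})} If $S\subset X$ is a finite reduced subscheme with $[S]=0$ in $\CH_0(X)$, then the ideal of $S$ is generated by $d$ elements.
\end{enumerate}
\end{Thm}

The next construction is standard; compare \cite{bms}.

\begin{Lem}\label{lem:lineBundle}
For each $d\geq0$ there exist a smooth affine variety $X$ of dimension $d$ and a line bundle $L$ on $X$ such that $c_1(L)^d\neq0$ in $\CH_0(X)_{\Q}$.
\end{Lem}

\begin{proof}
Let $C$ be a punctured elliptic curve and put $X=C^d$. The projective variety $\overline{C}{}^d$ has a non-zero holomorphic $d$-form. By the theorem of Mumford and Roitman (see \cite{bs}), the group $\CH_0(\overline{C}{}^d)_{\Q}$ is therefore not supported on a proper closed subset. So some point $p=(p_1,\dots,p_d)$ has non-zero class in $\CH_0(X)_{\Q}$. The line bundle $L=\mathcal{O}(p_1)\boxtimes\cdots\boxtimes\mathcal{O}(p_d)$ satisfies $c_1(L)^d=d!\,[p]$.
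\end{proof}

\subsection{Equivariant integration}\label{sec:integration}
We recall some facts from \cite{eg1}, \cite{eg2}. Let a torus $\mathsf{T}$ act on a smooth projective variety $Y$ and let $\alpha$ be a polynomial in the Chern classes of equivariant vector bundles on $Y$. The integral of $\alpha$ is a polynomial function on the Lie algebra of $\mathsf{T}$. It is given by the localization formula
\begin{equation}\label{eq:loc}
\int_Y\alpha=\sum_{F}\int_F\frac{\alpha|_F}{\mathsf{Eu}(N_{F/Y})},
\end{equation}
where $F$ runs over the components of $Y^{\mathsf{T}}$ and $\mathsf{Eu}$ is the top Chern class. Given a $\mathsf{T}$-torsor over a smooth variety $X$, the class $\alpha$ induces a class on $\mathcal{Y}$. Its push-forward to $X$ is obtained from $\int_Y\alpha$ by replacing each character of $\mathsf{T}$ with the first Chern class of the associated line bundle.

\subsection{Torsors over affine curves}
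Let $\Gamma$ be a smooth affine curve. We use two theorems.
\begin{enumerate}[label=(T\arabic*)]
\item A smooth projective family of rationally connected varieties over $\Gamma$ has a section, and the values of the section can be prescribed on any finite subset of $\Gamma$ \cite{ghs}, \cite[Theorem IV.6.10]{kollar}.
\item Every torsor under a semisimple group scheme over $\Gamma$ is trivial \cite{harder}, \cite{heinloth}.
\end{enumerate}

Let $\mathsf{H}$ be a linear algebraic group with $\mathsf{H}^{\circ}$ semisimple and let $\mathcal{P}$ be an $\mathsf{H}$-torsor over $\Gamma$. A section $\nu$ of the adjoint bundle is called nilpotent if all of its values are nilpotent. In this case $\exp(\nu)$ is an automorphism of $\mathcal{P}$, and so acts on all associated bundles.

\begin{Lem}\label{lem:curve}
\leavevmode
\begin{enumerate}
\item There exist nilpotent sections with arbitrary nilpotent values on a given finite subset of $\Gamma$. Finitely many nilpotent sections span every fibre of the adjoint bundle.
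\item Let $Y$ be a projective $\mathsf{H}$-variety on which $\mathsf{H}^{\circ}$ acts transitively. Let $D$ be an $\mathsf{H}$-equivariant line bundle on $Y$ such that the stabilizers in $\mathsf{H}^{\circ}$ act non-trivially on its fibres, and let $D^{\times}$ be the complement of the zero section. Then $\mathcal{D}^{\times}\to\Gamma$ has a section with arbitrary values on a given finite subset of $\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
By (T1) there is a subbundle of Borel subalgebras with prescribed fibres over a finite set. The sections of its nilradical are nilpotent. This proves the first claim of (1). The second follows, because a semisimple Lie algebra is spanned by nilpotent elements and $\Gamma$ is quasi-compact.

Turning to (2), the bundle $\mathcal{Y}$ has a section by (T1). So $\mathcal{P}$ reduces to the stabilizer $\mathsf{Q}\subset\mathsf{H}$ of a point $y\in Y$. Since $\Gamma$ is affine, it reduces further to a torsor $\mathcal{P}_{\mathsf{L}}$ under a Levi subgroup $\mathsf{L}\subset\mathsf{Q}$. The character $\chi$ of $\mathsf{L}$ on $D_y$ is non-trivial on the connected centre of $\mathsf{L}^{\circ}$. Summing a suitable cocharacter over $\pi_0(\mathsf{L})$ gives a central cocharacter $\mu$ of $\mathsf{L}$ with $\langle\chi,\mu\rangle\neq0$.

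Twisting $\mathcal{P}_{\mathsf{L}}$ through $\mu$ by a line bundle $M$ multiplies the line bundle associated to $\chi$ by $M^{\langle\chi,\mu\rangle}$. As $\operatorname{Pic}(\Gamma)$ is divisible, we can choose $M$ so that the result is trivial. The induced $\mathsf{H}$-torsor differs from $\mathcal{P}$ by a torsor under the semisimple group scheme $\mathcal{P}\times^{\mathsf{H}}\mathsf{H}^{\circ}$, and so is isomorphic to $\mathcal{P}$ by (T2). Hence $\mathcal{D}^{\times}$ has a section. Finally, $\mathsf{H}^{\circ}$ acts transitively on $D^{\times}$ and is generated by unipotent elements. By (1) we can therefore adjust the values of the section on a finite set at will.
\end{proof}

\section{Sections which avoid a cone}

\subsection{The obstruction class}\label{sec:obstruction}
Let $\mathsf{G}$ be a linear algebraic group with $\mathsf{G}^{\circ}$ semisimple, let $V$ be a representation of $\mathsf{G}$ and let $Z\subset V$ be a closed $\mathsf{G}$-stable cone. Let $Y$ be a $\mathsf{G}$-stable finite union of closed $\mathsf{G}^{\circ}$-orbits, all of the same dimension, in a Grassmannian of subspaces of $V$. Write $E\to Y$ for the tautological bundle and $\rho:E\to V$ for the canonical proper map. Put
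\[
d=\dim V-\dim E,\qquad D=\det(V/E)\otimes\det(T_Y)^{-1}.
\]
The multiple locus $E^{\mathsf{mult}}\subset E$ is the set of points $e$ for which the scheme theoretic fibre $\rho^{-1}(\rho(e))$ is not a single reduced point. It is closed because $\rho$ is proper.

\begin{Def}
The cone $Z$ is admissible of codimension $d$, with respect to $Y$, if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho(E)\subset Z$, and each irreducible component of $Z$ which is not contained in $\rho(E)$ has codimension greater than $d$,
\item $E^{\mathsf{mult}}$ has codimension at least two in $E$, and
\item the stabilizer in $\mathsf{G}^{\circ}$ of each $y\in Y$ acts non-trivially on $D_y$.
\end{enumerate}
\end{Def}

Assume that $Z$ is admissible. Let $Z'$ be the union of $\rho(E^{\mathsf{mult}})$ and the components of $Z$ which are not contained in $\rho(E)$. Each such component meets $\rho(E)$ in a subset of codimension at least $d+2$ in $V$. It follows that
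\begin{equation}\label{eq:Zprime}
\codim_V Z'>d,\qquad \codim_E\rho^{-1}(Z')\geq2 .
\end{equation}
The map $\rho$ is an isomorphism over $Z^{\circ}=Z\setminus Z'$. So $Z^{\circ}$ is smooth, its normal bundle in $V$ is the cokernel of an injection $T_Y\to V/E$, and the determinant of this normal bundle is the pullback of $D$.

Let $\mathcal{P}$ be a $\mathsf{G}$-torsor over a smooth affine variety $X$ of dimension $d$. The map $\mathcal{Y}\to X$ factors through a bundle of flag varieties $\pi:\mathcal{Y}\to\widetilde X$, where $\widetilde X=\mathcal{P}\times^{\mathsf{G}}\pi_0(Y)$ is finite \'etale over $X$. The obstruction class of $\mathcal{P}$ is
\[
o=\pi_*\mathsf{Eu}(\mathcal{V}/\mathcal{E})\in\CH_0(\widetilde X).
\]

\subsection{Cancellation of intersection points}
The following is the main result of this section.

\begin{Thm}\label{thm:avoid}
Let $Z$ be admissible of codimension $d\geq3$. Then $\mathcal{V}$ has a section which is disjoint from $\mathcal{Z}$ if and only if $o=0$.
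\end{Thm}

We first isolate the lines along which sections will be moved. Call a pair $(e,w)\in E\times V$ \emph{good} if $z=\rho(e)$ lies in $Z^{\circ}$ and
\[
w\notin Z,\qquad w\notin T_zZ,\qquad z+tw\notin Z\ \text{ for all }t\neq0 .
\]
Let $\Omega\subset E\times V$ be the closure of the set of pairs which are not good. It is stable under $\mathsf{G}$ and under scaling of $w$.

\begin{Lem}\label{lem:lines}
There exist $\mathsf{G}$-stable closed subsets $V_1,V_2\subset V$ and $Z'\subset Z''\subset Z$, of codimensions at least $1$, $2$ and $d+1$ in $V$, respectively, with the following properties.
\begin{enumerate}
\item The set $\{e\in E\mid(e,\rho(e)-v)\in\Omega\}$ has codimension at least two in $E$ if $v\notin V_1$, and at least one if $v\notin V_2$.
\item If $\rho(e)\notin Z''$, then $\Omega_e=\{w\mid(e,w)\in\Omega\}$ is a proper closed cone in $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
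For fixed $z\in Z^{\circ}$ the vectors $w$ which are not good lie in $Z\cup T_zZ\cup\C\cdot(Z-z)$. This set has codimension at least $d-1\geq2$. Together with \eqref{eq:Zprime}, this shows that $\Omega$ has codimension at least two in $E\times V$. The two statements now follow by counting the dimensions of the fibres of the maps $\Omega\to V$, $(e,w)\mapsto\rho(e)-w$, and $\Omega\to E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
A section of $\mathcal{V}$ which is disjoint from $\mathcal{Z}$ induces a nowhere vanishing section of $\mathcal{V}/\mathcal{E}$ over $\mathcal{Y}$. So the condition $o=0$ is necessary.

Suppose that $o=0$. Choose a section $s$ of $\mathcal{V}$ which avoids $\mathcal{Z}''$, is transverse to $\mathcal{Z}^{\circ}$ and satisfies $\codim s^{-1}(\mathcal{V}_i)\geq i$ for $i=1,2$. The finite reduced scheme $S=s^{-1}(\mathcal{Z})$ is isomorphic to the zero scheme of the induced section of $\mathcal{V}/\mathcal{E}$. Write $y_x\in\mathcal{Y}$ for the zero above $x\in S$ and use $\pi$ to regard $S$ as a subset of $\widetilde X$. Then $[S]=o=0$. We may assume that $S$ is not empty.

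\medskip
\noindent\emph{Step 1: A curve through $S$.}
By Theorem \ref{thm:cycles}(2) the ideal of $S\subset\widetilde X$ has generators $g_1,\dots,g_{d-1},g$. Replace each $g_i$ with $g_i+a_ig$, where the $a_i$ are general elements of a finite dimensional space of functions which contains the constants and separates the points of $\widetilde X$. This does not change the ideal. Put
\[
\Gamma=\{g_1=\cdots=g_{d-1}=0\}\subset\widetilde X .
\]
At each point of $S$ this is a smooth curve with general tangent line. The complement $\Gamma\setminus S$ lies in the open set $\{g\neq0\}$, on which the equations $g_i/g$ move without base points. By Bertini's theorem $\Gamma$ is thus a smooth curve, and $\Gamma\setminus S$ avoids $s^{-1}(\mathcal{V}_2)$ and meets $s^{-1}(\mathcal{V}_1)$ in a finite set. The divisor of $g|_{\Gamma}$ is $S$.

Pairs of distinct points of $\{g\neq0\}$ with the same image in $X$ form a variety of dimension at most $d$. For both points to lie on $\Gamma$ is $2(d-1)>d$ conditions, so this does not happen. Moreover, $\Gamma\setminus S$ avoids the finitely many points which have the same image as a point of $S$. The map $\Gamma\to X$ is therefore finite, unramified and injective. We use it to regard $\Gamma$ as a closed curve in $X$.

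\medskip
\noindent\emph{Step 2: A section of $\mathcal{E}$ over $\Gamma$.}
For $x\in S$ the derivative of $s$ induces an isomorphism $ds_x$ from $T_xX$ to the normal space of $\mathcal{Z}^{\circ}$ at $s(x)$. Evaluating $\det(ds_x)$ on the basis dual to $dg_1,\dots,dg_{d-1},dg$ gives a non-zero element $\theta_x\in\mathcal{D}_{y_x}$.

Over a component of $\widetilde X$ the torsor $\mathcal{P}$ reduces to the stabilizer of a component of $Y$. By condition (c) we can apply Lemma \ref{lem:curve}(2) to each component of $\Gamma$. We obtain a lift $\sigma:\Gamma\to\mathcal{Y}$ of $\Gamma\subset\widetilde X$ and a nowhere vanishing section $\theta$ of $\sigma^*\mathcal{D}$ such that
\begin{equation}\label{eq:framing}
\sigma(x)=y_x,\qquad\theta(x)=\theta_x,\qquad x\in S .
\end{equation}
Choose a section $\zeta$ of $\sigma^*\mathcal{E}\subset\mathcal{V}|_{\Gamma}$ which agrees with $s$ on $S$. Then
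\[
w=(\zeta-s)/g
\]
is a regular section of $\mathcal{V}|_{\Gamma}$.

\medskip
\noindent\emph{Step 3: General position.}
We claim that $\sigma$, $\theta$ and $\zeta$ can be chosen so that $(\zeta(x),w(x))$ is good for every $x\in\Gamma$.

Let $\nu_1,\dots,\nu_l$ be nilpotent sections which span the adjoint bundle over $\Gamma$ and let $\eta_1,\dots,\eta_m$ be sections which span $\sigma^*\mathcal{E}$. For $a\in\C^l$ put $h_a=\prod_j\exp(ga_j\nu_j)$. For $p=(a,a',b)\in\C^{2l+m}$ put
\[
\zeta_p=h_ah_{a'}\Big(\zeta+g\sum_jb_j\eta_j\Big),\qquad w_p=(\zeta_p-s)/g,
\]
and transport $\sigma$ and $\theta$ by $h_ah_{a'}$. Since $g$ vanishes on $S$, the equalities \eqref{eq:framing} and $\zeta_p|_S=s|_S$ continue to hold.

Let $x\in\Gamma\setminus S$. The map $a\mapsto h_a(x)\in\mathsf{G}^{\circ}$ is submersive at the origin, and hence outside a proper closed subset. The map from $p$ to $\zeta_p(x)\in\mathcal{E}_x$ is submersive unless both $a$ and $a'$ lie in this subset, which is a condition of codimension at least two. Apply Lemma \ref{lem:lines}(1) with $v=s(x)$. We find that the parameters $p$ for which $(\zeta_p(x),w_p(x))\in\Omega$ form a set of codimension at least one for all $x\in\Gamma\setminus S$, and of codimension at least two for all but finitely many $x$. A general $p$ lies in none of these sets.

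Let $x\in S$ and write $z=s(x)=\rho(e)$. Then
\[
w_p(x)=w(x)+\sum_j(a_j+a_j')\,\nu_j(x)z+\sum_jb_j\eta_j(x)
\]
ranges over the whole coset $w(x)+T_zZ$. The image of this coset in $V/T_zZ$ is $-ds_x(\xi)$, where $\xi\in T_x\Gamma$ satisfies $dg(\xi)=1$. Now $\Omega_e$ is a proper closed cone by Lemma \ref{lem:lines}(2), the map $ds_x$ is an isomorphism and the line $T_x\Gamma$ is general. So the coset is not contained in $\Omega_e$, and a general $p$ gives a good pair at $x$ as well. This proves the claim.

\medskip
\noindent\emph{Step 4: Transversality.}
Extend $w$ to a section of $\mathcal{V}$ over $X$ and define
\[
\Phi:X\times\A^1\to\mathcal{V},\qquad\Phi(x,t)=s(x)+tw(x).
\]
On the graph $\Gamma'=\{(x,g(x))\mid x\in\Gamma\}$ we have $\Phi=\zeta$. We will choose the extension of $w$ so that $\Phi$ is transverse to $\mathcal{Z}^{\circ}$ along $\Gamma'$.

Let $N$ be the normal bundle of $\Gamma'$ in $X\times\A^1$ and let $M$ be the pullback along $\zeta$ of the normal bundle of $\mathcal{Z}^{\circ}$ in $\mathcal{V}$. Both have rank $d$, and transversality means that the map $\psi:N\to M$ induced by $d\Phi$ is an isomorphism. The equations $g_1,\dots,g_{d-1},g-t$ trivialize $\det N$, while $\theta$ trivializes $\det M=\sigma^*\mathcal{D}$. At $x\in S$ we have $N_x\simeq T_xX$ and $\psi_x=ds_x$. By \eqref{eq:framing}, $\det\psi_x=1$.

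The section $\psi(\partial_t)$ of $M$ is the image of $w$. It vanishes nowhere by Step 3. So it suffices to make the induced map
\[
\bar\psi:N_{\Gamma/X}=N/\langle\partial_t\rangle\longrightarrow M/\langle w\rangle
\]
an isomorphism. Its source and target are vector bundles with trivialized determinants on a smooth affine curve, and hence are free. In bases compatible with these trivializations, $\bar\psi$ is a matrix whose values on $S$ lie in $\mathsf{SL}_{d-1}(\C)$. This group is generated by elementary matrices. So there is a matrix $\bar\psi'\in\mathsf{SL}_{d-1}(\mathcal{O}(\Gamma))$ with $\bar\psi'\equiv\bar\psi$ modulo $g$.

Adding to the extension of $w$ a section $u$ which vanishes on $\Gamma$ changes $\bar\psi$ by $g\,du$. Since $X$ is affine, $du$ can be any homomorphism $N_{\Gamma/X}\to M/\langle w\rangle$. We can therefore arrange that $\bar\psi=\bar\psi'$.

\medskip
\noindent\emph{Step 5: Removing the intersection points.}
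Let $W=\Phi^{-1}(\mathcal{Z})\subset X\times\A^1$. Since all pairs $(\zeta(x),w(x))$ are good, the part of $W$ which lies over $\Gamma$ is exactly $\Gamma'$. By Step 4, $W$ is a smooth curve near $\Gamma'$. Hence $W\setminus\Gamma'$ is closed and its image in $X$ does not meet $\Gamma$.

Because $\mathcal{Z}$ is a bundle of cones, the set
\[
\{(x,[t_0:t_1])\mid t_0s(x)+t_1w(x)\in\mathcal{Z}\}\subset X\times\mathbb{P}^1
\]
is closed. So $W\to X$ is proper over the open set $\{x\mid w(x)\notin\mathcal{Z}\}$, which contains $\Gamma$. It follows that the closure $\Delta\subset X$ of the image of $W\setminus\Gamma'$ is also disjoint from $\Gamma$.

Choose $\varphi\in\mathcal{O}(X)$ with $\varphi|_{\Gamma}=g-1$ and $\varphi|_{\Delta}=0$. The section $s+\varphi w$ avoids $\mathcal{Z}$. This holds over $\Gamma$ because $\varphi$ is nowhere equal to $g$. It holds over $\Delta$ because the section there is $s$ and $S\subset\Gamma$. Over the remaining points of $X$ the fibres of $W$ are empty.
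\end{proof}

\subsection{Vanishing in odd dimensions}
Let $\mathsf{T}\subset\mathsf{G}^{\circ}$ be a maximal torus. We call $Y$ \emph{symmetric} if each component of $Y$ is preserved by an element of $\mathsf{G}$ which acts on $\mathsf{T}$ by inversion. This is automatic if the Weyl group of $\mathsf{G}^{\circ}$ contains $-1$.

\begin{Prop}\label{prop:odd}
Let $Z$ be admissible of odd codimension $d\geq3$ with respect to a symmetric variety $Y$. Then, for every $\mathsf{G}$-torsor over a smooth affine variety of dimension $d$, the bundle $\mathcal{V}$ has a section disjoint from $\mathcal{Z}$.
\end{Prop}

\begin{proof}
For each component $Y_0\subset Y$ the polynomial $\int_{Y_0}\mathsf{Eu}(V/E)$ is homogeneous of odd degree $d$ and invariant under $-1$. It is therefore zero. By Section \ref{sec:integration}, the pullback of $o$ to $\widetilde X\times_X\mathcal{P}/\mathsf{T}$ vanishes.

The map $\mathcal{P}/\mathsf{T}\to X$ is the composition of a tower of affine bundles, a bundle of complete flag varieties and a finite \'etale cover. Pullback along each of these is injective on rational Chow groups. For the flag bundle this is because the Euler class of the relative tangent bundle has non-zero degree on the fibres. The same is true after base change to $\widetilde X$. Hence $o$ is torsion, and so zero by Theorem \ref{thm:cycles}(1). Now apply Theorem \ref{thm:avoid}.
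\end{proof}

\section{Forms which need many generators}
Let $A$ be an algebra for which $\mathsf{G}=\Aut(A)$ has semisimple identity component. A cocharacter $\lambda$ of $\mathsf{G}$ defines a $\mathbb{Z}$-grading of $A$, and so subalgebras $A^{\geq0}$ and $A^{\leq0}$. Suppose that $A^{\geq0}$ has codimension $c>0$. Its stabilizer contains a parabolic subgroup, so its $\mathsf{G}^{\circ}$-orbit $Y_0$ is projective. Put $\delta=\dim Y_0$. We say that $\lambda$ is \emph{$r$-extremal} if
\begin{equation}\label{eq:extremal}
r\dim(A/B)^{\lambda}>\dim(T_BY_0)^{\lambda}
\end{equation}
for every $\lambda$-fixed point $B\in Y_0$ other than $A^{\geq0}$ and $A^{\leq0}$.

\begin{Prop}\label{prop:lower}
Let $\lambda$ be $r$-extremal and let $d\geq\max(0,rc-\delta)$. Assume that $d$ is even or that $A^{\leq0}\notin Y_0$. Then $\gamma_A(d)>r$.
\end{Prop}

\begin{proof}
Let $Q$ be the vector bundle on $Y_0$ with fibres $A/B$. Put $j=d-rc+\delta\geq0$ and $\alpha=\mathsf{Eu}(Q)^rc_1(Q)^j$. Integrating equivariantly with respect to $\lambda$ gives
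\[
\int_{Y_0}\alpha=\kappa\,t^d
\]
for some $\kappa\in\Q$, where $t$ is the equivariant parameter. We use \eqref{eq:loc} to show that $\kappa\neq0$.

At $B=A^{\geq0}$ all weights of $Q$ and of $T_BY_0\subset\Hom(B,A/B)$ are negative. This fixed point is therefore isolated and contributes to $\kappa$ a non-zero number of sign $(-1)^{rc+j-\delta}=(-1)^d$. In the same way, if $A^{\leq0}\in Y_0$, then this point contributes a positive number. On any other fixed component $F$ the class $\mathsf{Eu}(Q)^r$ is divisible by the non-equivariant class $\mathsf{Eu}(Q|_F^{\lambda})^r$. By \eqref{eq:extremal} the degree of this class exceeds $\dim F$, so $F$ does not contribute. Under either assumption we conclude that $\kappa\neq0$.

Take $X$ and $L$ as in Lemma \ref{lem:lineBundle} and let $\mathcal{A}$ be the form of $A$ associated to $L$ through $\lambda$. If $\mathcal{A}$ had $r$ generators, then they would define a nowhere vanishing section of $\mathcal{Q}^{\oplus r}$ over $\mathcal{Y}_0$. The class induced by $\alpha$ would vanish, and so would its push-forward $\kappa\,c_1(L)^d$. This is a contradiction.
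\end{proof}

\section{Generators of simple algebras}
We now apply Propositions \ref{prop:odd} and \ref{prop:lower} to the algebras \eqref{eq:table}. In each case $\mathsf{G}=\Aut(A)$ has semisimple identity component. We will specify a variety $Y$ of dimension $\delta$ consisting of subalgebras $B\subset A$ of codimension $c$, and embed it in a Grassmannian of $V=A^r$ by $B\mapsto B^r$. Then $\dim V-\dim E=rc-\delta$. Since the components of $Y$ are homogeneous, the codimension of $E^{\mathsf{mult}}$ can be computed in the fibres $B^r$.

\subsection{Simple Lie algebras}
Let $A=\mathfrak{g}$ be simple. A maximal subalgebra of $\mathfrak{g}$ is its own normalizer, so the dimension of its orbit is equal to its codimension. The proper subalgebras of least codimension $c$ thus form a projective variety $Y$ all of whose orbits have dimension $c$. These orbits are closed, and hence consist of parabolic subalgebras. So $c=\delta$ is the least dimension of a flag variety of $\mathfrak{g}$. This is the number listed in \eqref{eq:table}, and it is attained only at end nodes of the Dynkin diagram.

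\begin{Lem}\label{lem:lie}
\leavevmode
\begin{enumerate}
\item We have $\codim Z_r\geq(r-1)c$ for all $r\geq1$.
\item If $\mathfrak{g}^{\geq0}\in Y$, then $\lambda$ is $r$-extremal for all $r\geq2$.
\item The cone $Z_r$ is admissible if $r\geq3$, or if $r=2$ and $\mathfrak{g}$ has rank at least three.
\end{enumerate}
\end{Lem}

\begin{proof}
There are finitely many conjugacy classes of maximal subalgebras \cite{dynkin}. A class of subalgebras of codimension $c'$ contributes to $Z_r$ a subset of codimension at least $(r-1)c'$. This proves (1), and also condition (a) for $r\geq2$.

The tangent space of $Y$ at $\mathfrak{p}$ is $\mathfrak{g}/\mathfrak{p}$. For $r\geq2$ the inequality \eqref{eq:extremal} can therefore fail only if $\mathfrak{p}\supset\mathfrak{g}^{\lambda}$. But $\mathfrak{g}^{\lambda}$ is a maximal Levi subalgebra, and the only proper parabolic subalgebras which contain it are $\mathfrak{g}^{\geq0}$ and $\mathfrak{g}^{\leq0}$. This proves (2). Since $D=\det(T_Y)^{r-1}$, condition (c) holds for $r\geq2$.

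It remains to verify condition (b). Fix $\mathfrak{p}=\mathfrak{g}^{\geq0}\in Y$, with parabolic subgroup $\mathsf{P}$. The map $\rho$ is ramified at $a\in\mathfrak{p}^r$ only if all $a_i$ annihilate a non-zero vector of $\mathfrak{g}/\mathfrak{p}$. The degree zero parts of the $a_i$ then annihilate the lowest graded component of this vector. The Levi subgroup of $\mathsf{P}$ has finitely many orbits on each graded piece of non-zero degree \cite{vinberg}, and these orbits are stable under scaling. An orbit of dimension $k\geq1$ accounts for a set of tuples of codimension at least $rk-(k-1)\geq2$.

Next, consider tuples which also lie in some $\mathfrak{p}'\in Y$ different from $\mathfrak{p}$. There are finitely many $\mathsf{P}$-orbits in $Y$. If the orbit of $\mathfrak{p}'$ has dimension $k$, then $\mathfrak{p}\cap\mathfrak{p}'$ has codimension $k\geq1$ in $\mathfrak{p}$. The orbit thus accounts for a set of codimension at least $(r-1)k$. This suffices unless $r=2$ and $k=1$. In that case $\mathsf{P}$ preserves the Schubert line in the component of $\mathfrak{p}'$. The stabilizer of this line is the parabolic subgroup obtained by deleting the neighbours of the node of $\mathfrak{p}'$. So every such neighbour is the node of $\mathfrak{p}$. As both are end nodes, $\mathfrak{g}$ has rank at most two.
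\end{proof}

\subsection{Octonions}
Let $A$ be the octonions, so that $\mathsf{G}$ is connected of type $G_2$. Let $\lambda$ be the coroot of a long root. Its weights on $A$ are $-1,0,1$ with multiplicities $2,4,2$. The subalgebra $A^{\geq0}$ is an extension of $A^{\lambda}\simeq\mathsf{Mat}_2$ by a simple two dimensional bimodule $I$. Its orbit $Y$ has dimension five, and the weights of $\lambda$ on the tangent space at $A^{\geq0}$ are $-1,-1,-1,-1,-2$. Every proper subalgebra of $A$ is contained in a member of $Y$ \cite{racine}; see also \cite{frw}.

\begin{Lem}\label{lem:oct}
We have $\codim Z_r\geq2r-5$. The cocharacter $\lambda$ is $r$-extremal for $r\geq2$. The cone $Z_r$ is admissible for $r\geq4$.
\end{Lem}

\begin{proof}
The first statement and condition (a) hold because $Z_r=\rho(E)$.

It is enough to check \eqref{eq:extremal} at the fixed points of a maximal torus. These are indexed by the six long roots $\beta$. At the point $B$ indexed by $\beta$, the weights of $T_BY$ are the five roots which make an obtuse angle with $\beta$, and the weights of $A/B$ are the two short roots among them. If $\beta^{\vee}\neq\pm\lambda$, then exactly one of the five roots pairs to zero with $\lambda$, and it is short. So \eqref{eq:extremal} reads $r>1$.

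Let $r\geq4$ and $B=A^{\geq0}$. The weight of $\lambda$ on $D_B$ is $6-2r\neq0$, which gives (c). For (b), we first note that a tuple which generates $B$ does not lie in $E^{\mathsf{mult}}$. Indeed, it lies in no other member of $Y$. Moreover, a tangent vector to $Y$ at $B$ is a derivation $B\to A/B$, and so is zero if it annihilates a generating tuple.

Suppose then that $a\in B^r$ does not generate $B$. Either its image in $\mathsf{Mat}_2^r$ has a common eigenvector, which is a condition of codimension $r-1$, or $a$ generates a linear complement of $I$. The linear complements of $I$ which contain the unit form a six dimensional family. The second case therefore has codimension at least $2r-6\geq2$.
\end{proof}

\subsection{Orthogonal and symplectic involutions}
Let $K$ be a vector space of dimension $n\geq3$ with a nondegenerate symmetric ($\epsilon=1$) or skew-symmetric ($\epsilon=-1$) bilinear form. Let $A=\End(K)$, with the adjoint involution $a\mapsto a^*$. A tuple $a\in A^r$ makes $K$ into a module over the free algebra on the $2r$ operators $a_i,a_i^*$.

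For an isotropic subspace $U\subset K$ of dimension $k$, let $B_U\subset A$ be the stabilizer of the flag $U\subset U^{\perp}$. Then $a\in B_U^r$ if and only if $U$ is a submodule. The codimension of $B_U$ and the dimension of the isotropic Grassmannian are
\[
c_k=k(2n-3k),\qquad\delta_k=(c_k-\epsilon k)/2 .
\]
Put $k_0=n/2$ if $n=4$, or if $n=6$ and $\epsilon=-1$. Otherwise put $k_0=1$. Then $(c_{k_0},\delta_{k_0})$ is the pair $(c,\delta)$ of \eqref{eq:table}. Let $Y$ be the variety of subalgebras $B_U$ with $\dim U=k_0$. Let $\lambda$ have weights $1$ and $-1$ on a dual pair of isotropic subspaces of dimension $k_0$, and weight zero on their orthogonal complement. Then $A^{\geq0}\in Y$.

The variety $Y$ is symmetric. Indeed, the Weyl group contains $-1$ unless $\epsilon=1$ and $n\equiv2\pmod 4$. In that case $Y$ is a connected quadric and the inversion of the maximal torus is induced by an element of the full orthogonal group.

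The first part of the next lemma is contained in \cite{ntw}. We include the argument since we also need the strict inequalities.

\begin{Lem}\label{lem:inv}
Let $r\geq1$.
\begin{enumerate}
\item We have $\codim Z_r\geq rc-\delta$.
\item The cocharacter $\lambda$ is $r$-extremal.
\item The cone $Z_r$ is admissible if $r\geq2$, or if $r=1$, $n=6$ and $\epsilon=-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Burnside's theorem, $a\in Z_r$ if and only if $K$ is not a simple module. If $U$ is a minimal non-zero submodule, then $U\cap U^{\perp}$ is also a submodule. So $U$ is either isotropic or nondegenerate. Isotropic submodules of dimension $k$ occur in codimension at least
\[
f(k)=rc_k-\delta_k=(r-\tfrac12)c_k+\tfrac12\epsilon k .
\]
Nondegenerate submodules of dimension $k$ occur in codimension at least
\[
(2r-1)k(n-k)\geq(2r-1)(n-1)\geq f(1)+r-1 .
\]
The functions $c_k$ and $f(k)$ are strictly concave in $k$. The difference $c_{\lfloor n/2\rfloor}-c_1$ is $(n-3)^2/4$ if $n$ is odd and $(n-2)(n-6)/4$ if $n$ is even. Hence if $\epsilon=1$ and $n\neq4$, then $f(k)>f(1)$ for $k>1$. In the remaining cases $n$ is even and
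\[
f(n/2)-f(1)=\tfrac{n-2}{4}\big((r-\tfrac12)(n-6)+\epsilon\big).
\]
We see that in all cases the least of the above bounds is $f(k_0)$, and that under the assumptions of (3) all other bounds are strictly larger. This proves (1) and condition (a).

We prove (2). If $k_0=1$, then the fixed points to be considered are the isotropic lines in $K^{\lambda}$. There are none if $n=3$. If $n\geq5$, then at such a point
\[
\dim(A/B)^{\lambda}\geq2(n-2)-3>n-3\geq\dim(T_BY)^{\lambda}.
\]
If $k_0=n/2$, then at each fixed point to be considered $U$ has weight spaces of dimensions $p,q>0$. We have $A/B_U\simeq U^{\vee}\otimes U^{\vee}$, while the tangent space is the exterior or symmetric square of $U^{\vee}$. So \eqref{eq:extremal} reads $2rpq>pq$.

At $B=A^{\geq0}$ the tangent space $T_BY$ is a $\lambda$-subrepresentation of $A/B$ of dimension $\delta<c$, and all weights of $A/B$ are negative. Hence $\lambda$ has negative weight on $D_B$. This gives (c).

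It remains to verify (b) under the assumptions of (3). If $a\in B_U^r$ lies in $E^{\mathsf{mult}}$, then either $K$ has a second isotropic submodule $U'$ of dimension $k_0$, or there is a non-zero module map $U\to K/U$.

Suppose that $k_0=1$, so that $r\geq2$. In both cases $K/U$ has a one dimensional submodule $\ell$. The lines which are not contained in $K_0=U^{\perp}/U$ depend on $n-2$ parameters. Invariance of such a line determines the blocks $K/U^{\perp}\to K_0$ of the operators $a_i,a_i^*$, which are $2r$ independent vectors. So this possibility has codimension at least $(2r-1)(n-2)\geq3$. If $\ell\subset K_0$ and $n\geq5$, then the induced tuple does not generate $\End(K_0)$. By (1) this has codimension at least two. If $\ell\subset K_0$ and $n=3$, then $\ell$ does not come from a second isotropic line, since $U$ is the only isotropic line in $U^{\perp}$. Hence $U\simeq K_0$ as modules, which has codimension at least $r$.

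Suppose that $k_0=n/2$. The $2r$ operators act on $U$ by independent matrices. So $U$ is simple outside a set of codimension $(2r-1)(k_0-1)\geq2$. If $U$ is simple, then $U'$ must be a complement of $U$. Such a complement exists only in codimension at least $rc-\delta\geq3$. Similarly, a non-zero module map $U\to K/U$ must be an isomorphism. The two independent diagonal blocks of $a_1$ then have the same characteristic polynomial, which has codimension $k_0\geq2$.
\end{proof}

\subsection{The number of generators}
We can now put the pieces together. Recall the number $\bar d$ and the special pairs from the introduction.

\begin{Thm}\label{thm:main}
Let $A$ be an algebra from \eqref{eq:table} and put $u(d)=\lfloor(d+\delta)/c\rfloor+1$. If $(A,d)$ is not special, then $\gamma_A(d)=u(\bar d)$. If $(A,d)$ is special, then $u(\bar d)\leq\gamma_A(d)\leq u(\bar d)+1$.
\end{Thm}

\begin{proof}
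The number $u(d)$ is the least $r$ with $rc-\delta>d$. By \eqref{eq:frw} and Lemmas \ref{lem:lie}, \ref{lem:oct} and \ref{lem:inv}, we have $\gamma_A(d)\leq u(d)\leq u(\bar d)+1$.

For the lower bound put $r=u(\bar d)-1$, so that $\bar d\geq rc-\delta$. We claim that $\gamma_A(\bar d)>r$. If $r=0$, or if $A$ is a Lie algebra and $r=1$, then $A$ itself is not generated by $r$ elements. For the octonions we always have $r\geq2$. In all remaining cases the three lemmas therefore provide an $r$-extremal cocharacter. Either $\bar d$ is even, or $A=\mathfrak{sl}_n$ with $n\geq3$. In the latter case $A^{\geq0}$ and $A^{\leq0}$ are the stabilizers of a line and of a hyperplane, in some order, and so are not $\mathsf{G}^{\circ}$-conjugate. The claim now follows from Proposition \ref{prop:lower}. Hence $\gamma_A(d)\geq\gamma_A(\bar d)\geq u(\bar d)$.

This proves the theorem unless $u(\bar d)<u(d)$ and $(A,d)$ is not special. In that case $d$ is odd, $A$ is not $\mathfrak{sl}_n$ with $n\geq3$, and $d=rc-\delta$ for $r=u(\bar d)$. We must show that $r$ generators suffice.

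If $d=1$, then $A$ is $\mathfrak{sl}_2$, the octonions, or $\mathsf{Mat}_4$ with symplectic involution. The group $\mathsf{G}$ is connected and semisimple, so all forms of $A$ over a smooth affine curve are trivial by (T2). Since $\codim Z_r\geq1$, the trivial form has $r$ generators.

Let $d\geq3$. By Proposition \ref{prop:odd} it suffices to check that $Y$ is symmetric and that $Z_r$ is admissible.
\begin{enumerate}[label=(\roman*)]
\item Let $A$ be a Lie algebra. Since $d=(r-1)c$ is odd, $r$ is even and $c$ is odd. So $A$ has type $A_1$, $B_n$, $C_n$, $G_2$, $F_4$, $E_7$ or $E_8$, and its Weyl group contains $-1$. Lemma \ref{lem:lie}(3) applies unless $r=2$ and $A$ has rank two, in which case $(A,d)$ is special.
\item Let $A$ be the octonions. The Weyl group contains $-1$ and $r\geq4$, so Lemma \ref{lem:oct} applies.
\item Let $A$ be a matrix algebra with involution. We have seen that $Y$ is symmetric. If $r\geq2$, then Lemma \ref{lem:inv}(3) applies. If $r=1$ and $\epsilon=1$, then $d=n-1$ and $(A,d)$ is special. If $r=1$ and $\epsilon=-1$, then $d=c-\delta$ is odd and at least three only for $n=6$, and Lemma \ref{lem:inv}(3) applies again.\qedhere
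\end{enumerate}
\end{proof}

\begin{Rem}
For a special pair the cone $Z_r$ has two components of codimension $d$ which meet in codimension $d+1$. The section $\zeta$ in the proof of Theorem \ref{thm:avoid} can then no longer be moved away from their intersection by general position. We do not know which of the two possible values $\gamma_A(d)$ takes in these cases.
\end{Rem}

\end{document}
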